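\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\frJ}{\mathfrak J}
\newcommand{\gL}{\Lambda}
\newcommand{\go}{\omega}
\newcommand{\gs}{\sigma}
\newcommand{\gd}{\delta}
\newcommand{\gb}{\beta}
\newcommand{\gep}{\varepsilon}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\nlra}{\nleftrightarrow}
\newcommand{\FKf}[2]{\Phi^{#1,{\rm f}}_{#2}}
\newcommand{\FKw}[2]{\Phi^{#1,{\rm w}}_{#2}}

\title{An elementary proof of slab percolation for the Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

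\begin{document}

\begin{abstract}
We give a short proof of Bodineau's theorem that the supercritical FK-Ising model
percolates in thick slabs when $d\geq 3$. It uses no mixing property, in the full
space or in a half space, and no dynamic renormalization.
\end{abstract}

\maketitle

\section{Introduction}

The super-critical phase of a percolation model is defined by the presence of an
infinite cluster. A renormalization argument needs much more than this: it needs
estimates in finite boxes which hold whatever the boundary conditions. The usual
way to obtain them is to assume that percolation already occurs in a thick
two-dimensional slab, and then to show that this assumption is satisfied all the
way down to the critical point.

For Bernoulli percolation, the slab criterion goes back to Aizenman, Chayes,
Chayes, Fr\"ohlich and Russo \cite{ACCFR}, and its validity above $p_c$ is the
theorem of Grimmett and Marstrand \cite{GM} (see \cite{DERST} for a recent proof).
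Pisztora \cite{P} based his coarse graining of the random cluster measure on the
same criterion. Bodineau \cite{Bo} established it in the whole super-critical phase
of the Ising model. He started from the positivity of the surface tension, due to
Lebowitz and Pfister \cite{LP}, transferred it from wired to free boundary
conditions by means of a mixing property in the half space, and ran a dynamic
renormalization modelled on \cite{BGN}. Severo \cite{S} shortened the last part
considerably by adapting a sprinkling argument of Benjamini and Tassion \cite{BT}.
His proof, the simplest one known to us, still relies on half-space mixing.

\medskip

The purpose of this paper is to give a simpler proof. We keep the general plan of
\cite{S} and replace its two difficult steps. Half-space mixing is removed
altogether: the passage from wired to free boundary conditions becomes the single
chain of inequalities \eqref{eq: chain}. The gluing of the large clusters becomes a
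first moment computation on a spanning tree. We use only the textbook properties
recalled in Subsection \ref{subsec: FK}, the FK expansion, the first Griffiths
inequality and planar duality. Everything else is proved below, including the
estimate of Lebowitz and Pfister.

\section{Notation and Result}

\subsection{The random cluster measure}
\label{subsec: FK}

Throughout, $d\geq3$ and $q\geq1$ are fixed. On a finite graph with bond
intensities $p(b)$, multiple bonds being allowed, the random cluster measure gives
to a configuration $\go$ a probability proportional to
\[
q^{k(\go)}\prod_b p(b)^{\go_b}\big(1-p(b)\big)^{1-\go_b},
\]
where $k(\go)$ is the number of open clusters.

For a finite set $V\subset\bbZ^d$, let $\bbE_V$ be the set of nearest neighbor bonds
with both ends in $V$, and $\partial V$ the set of sites of $V$ with a neighbor outside
$V$. The free measure $\FKf{p}{V}$ is the measure on $(V,\bbE_V)$ with constant
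intensity $p$. The wired measure $\FKw{p}{V}$ is obtained by identifying the sites
of $\partial V$. Open paths are always paths of $\bbZ^d$ and never use this
identification. Distances are measured in the supremum norm, and
$\gL_n=\{-n,\dots,n\}^d$, $\gL_n(x)=x+\gL_n$.

We will use the following facts, see \cite[Chapter 3]{G}.
\begin{itemize}
\item {\it FKG inequality.} Increasing functions are positively correlated.
\item {\it Comparison.} Conditioning on some bonds amounts to deleting the closed
ones and contracting the open ones. Identifying vertices or raising intensities
increases the measure stochastically. In particular, if $U\subset V$, the law of the
bonds of $\bbE_U$ given all the others lies between $\FKf{p}{U}$ and $\FKw{p}{U}$.
\item {\it Finite energy.} Given all the other bonds, $b$ is open with probability
between $p(b)/q$ and $p(b)$.
\end{itemize}
Moreover, wiring lowers $k(\go)$ by an amount between $0$ and $|\partial V|$, so for any
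event $D$
\begin{equation}
\label{eq: crude}
\FKf{p}{V}(D)\leq q^{|\partial V|}\,\FKw{p}{V}(D).
\end{equation}

\medskip

Two intensities $0<p\leq p'<1$ will be compared as follows. Replace each bond of a
graph by two parallel bonds, a {\bf red} one of intensity $p$ and a {\bf blue} one of
intensity $s$, where $(1-p)(1-s)=1-p'$. Sample the random cluster measure on the
doubled graph. Call $\go$ the red configuration, $\gamma$ the blue one, and set
$\eta=\go\vee\gamma$. If $\Phi^p$ denotes the measure with intensity $p$ on the original
graph, then:
\begin{enumerate}
\item[(a)] $\eta$ has law $\Phi^{p'}$, and given $\eta$, each of its open bonds is open in
$\go$ independently with probability $p/p'$;
\item[(b)] given $\gamma$, the law of $\go$ dominates $\Phi^p$;
\item[(c)] given $\go$, the law of $\gamma$ dominates Bernoulli percolation of parameter $s/q$.
\end{enumerate}
Indeed, (a) holds because the number of clusters depends only on $\eta$, while (b)
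and (c) follow from comparison and finite energy. When the graph is $(V,\bbE_V)$, this
two-color measure is denoted by $\bbP^{p,p'}_V$. A red path is a path which is open in $\go$.

\subsection{The slab percolation threshold}

Set
\[
\theta(p)=\lim_{N\to\infty}\FKw{p}{\gL_N}(0\lra\partial\gL_N),
\qquad p_c=\inf\{p:\ \theta(p)>0\}.
\]
By comparison, $\FKw{p}{V}(x\lra\partial V)\geq\theta(p)$ for any finite $V$ and $x\in V$.
For $\cS_{L,N}=\{-L,\dots,L\}^{d-2}\times\{-N,\dots,N\}^2$, define
\[
\hat p_c(L)=\inf\Big\{p:\ \liminf_{N\to\infty}\ \inf_{x\in\cS_{L,N}}
\FKf{p}{\cS_{L,N}}(0\lra x)>0\Big\}.
\]
This is non-increasing in $L$, and its limit $\hat p_c$ is the {\bf slab percolation
threshold}. Taking $x\in\partial\gL_N$ shows that $\hat p_c\geq p_c$.

For general $q$, the result is stated in terms of the rectangles
\[
\cR^L(N,\gd)=\bbZ^d\cap\Big([-N,N]^{d-1}\times[-\gd N-L,\gd N+L]\Big),
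\qquad \cR(N,\gd)=\cR^0(N,\gd).
\]
Let $\frJ(N,\gd)$ be the event that no open path in $\cR(N,\gd)$ joins its bottom face to
its top face (the two faces orthogonal to $\vec e_d$).

\begin{defi}
We write $p\in\Theta_q$ if there are $\gd,c>0$ and $L$ such that
\[
\FKf{p}{\cR^L(N,\gd)}\big(\frJ(N,\gd)\big)\leq \exp(-cN^{d-1})
\qquad\text{for all large }N.
\]
We write $p\in\cT_q$ if there are $\gd,c>0$ such that
\begin{equation}
\label{eq: wired}
\FKw{p}{\cR(N,\gd)}\big(\frJ(N,\gd)\big)\leq \exp(-cN^{d-1})
\qquad\text{for infinitely many }N.
\end{equation}
\end{defi}

Thus $\Theta_q$ is the set introduced in \cite{Bo}, and $\cT_q$ expresses the positivity
of the usual, wired, surface tension. By comparison, $\Theta_q\subset\cT_q$. (In \cite{Bo}
the bonds leaving $V$ are included in the measure. This changes none of $p_c$,
$\hat p_c$, $\Theta_q$, since these bonds are pendant in a free rectangle.)

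\begin{thm}
\label{thm: main}
Let $d\geq3$.
\begin{itemize}
\item If $q=2$, then $\hat p_c=p_c$.
\item For any $q\geq1$, one has
$\ ]\hat p_c,1]\subset\Theta_q\subset\cT_q\subset[\hat p_c,1]$.
\end{itemize}
\end{thm}

This contains Theorem 2.1 of \cite{Bo}. The second item of that theorem is printed
in the arXiv version as $]\hat p_c,1]\subset\Theta_q$, while the argument given there yields
$\Theta_q\subset[\hat p_c,1]$, so we prove both inclusions. The first one is treated in Section
\ref{sec: converse} and plays no role in the equality $\hat p_c=p_c$. Since we raise $p$
slightly in the course of the proof, we do not recover the separate corollary of
\cite{Bo} on the surface tension at $p_c$.

\subsection{Heuristics and scheme of the proof}

Under wired boundary conditions, cutting a rectangle in two costs $\exp(-cN^{d-1})$.
By \eqref{eq: crude}, freeing the boundary may give back a factor $\exp(CN^{d-1})$,
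and $C$ can be much larger than $c$. Earlier proofs show that this factor is in fact
negligible. We simply pay it, and ask for $K$ cuts in $K$ different layers instead of
one cut. The boundary is freed only once, whereas the cost of the cuts grows linearly
in $K$. For large $K$, the $K$ cuts are therefore unlikely under the free measure, and
by the FKG inequality so is one of them. This is carried out in Section
\ref{sec: crossing}.

It follows that in a box of size $m$, every site lies within distance $o(\log m)$ of a
red cluster which reaches the boundary. These clusters remain to be glued by blue
bonds. Label each site of a sphere by a nearby cluster. The sphere is connected, so
the labels can be joined by a spanning tree, and each edge of this tree which is
realized by a blue path removes one cluster. Hence the expected number of clusters in
excess of one decreases geometrically from sphere to sphere. This yields good blocks
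in Section \ref{sec: first}, and a Peierls argument assembles them in Section
\ref{sec: second}.

\medskip

We end with some comments on related work. The half-space mixing used in
\cite{Bo,S} rests on a Lee--Yang type analyticity theorem \cite{MMP} and on results
of Fr\"ohlich and Pfister \cite{FP}. Gunaratnam, Krachun, Panagiotis, Panis and
Severo \cite{GKPPS} recently proved an almost everywhere version of it by a
Burton--Keane type argument, and noted that their proof adapts to every $q\geq1$. The
inclusion $\cT_q\subset[\hat p_c,1]$ should thus be within reach of their method too.

Several of our ingredients are borrowed. Proposition \ref{pro: LP} is the argument of
\cite{LP}, which is also presented in \cite{S}. The two Hamming distance estimates
behind Lemma \ref{lem: BK} are classical, see \cite{GP}, \cite{ACCFR} and
\cite[Sections 2.5 and 3.5]{G}. The covering of a hyperplane by small boxes appears in
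\cite{Bo,S}. Gluing dense clusters by sprinkling in successive annuli is the idea of
\cite{BT,S}, where the number of clusters is halved through a union bound over
partitions. Doubling the bonds is the usual parallel law, and a related doubling is
used for random currents in \cite{GPPS}. To our knowledge, the stacking of cuts in
Proposition \ref{pro: free} and the proof of Lemma \ref{lem: tree} are new.

\section{Crossing clusters}
\label{sec: crossing}

\subsection{The surface tension of the Ising model}

This is the only subsection in which $q=2$.

\begin{pro}[\cite{LP}]
\label{pro: LP}
If $q=2$ and $p_c<p<1$, then $p\in\cT_2$.
\end{pro}

\begin{proof}
Write $\cR=\cR(N,\gd)$ with $\gd N\geq1$. Let $\partial^-$ be its bottom face and
$\partial^+=\partial\cR\setminus\partial^-$. Consider the Ising weight
$\exp(\gb\sum_{(x,y)\in\bbE_\cR}\gs_x\gs_y)$ with the spins of $\partial\cR$ frozen, either all to
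$+1$, or to $+1$ on $\partial^+$ and $-1$ on $\partial^-$. The corresponding partition functions
and expectations carry the superscripts $+$ and $\pm$. With $p(\gb)=1-e^{-2\gb}$, the
FK expansion gives
\begin{equation}
\label{eq: ES}
\frac{Z^\pm}{Z^+}=\FKw{p(\gb)}{\cR}(\partial^-\nlra\partial^+),
\qquad
\langle\gs_x\rangle^+=\FKw{p(\gb)}{\cR}(x\lra\partial\cR)\geq\theta(p(\gb)).
\end{equation}
Choose $\gb_0<\gb_1$ with $p(\gb_0)>p_c$ and $p(\gb_1)=p$. Set $\theta_0=\theta(p(\gb_0))>0$, and
for $\gb\geq\gb_0$ let $u_x=\langle\gs_x\rangle^\pm/\langle\gs_x\rangle^+$.

We first derive an inequality of Lebowitz \cite{Le}. Let $\gs$ and $\gs'$ be independent,
with the $+$ and $\pm$ boundary conditions respectively, and put $\xi_x=\gs_x\gs'_x$. Given
$\xi$, the spins $\gs$ form an Ising model with $+$ boundary conditions and couplings
$\gb(1+\xi_x\xi_y)\geq0$. So $\gs_x\gs_y$ has non-negative conditional mean, by the first
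Griffiths inequality. Therefore
\[
(\gs_x-\gs'_x)(\gs_y+\gs'_y)=\gs_x\gs_y(1-\xi_x)(1+\xi_y)
\]
has non-negative mean. Expanding the left side, and then exchanging $x$ and $y$, we get
\[
\langle\gs_x\gs_y\rangle^+-\langle\gs_x\gs_y\rangle^\pm
\geq\langle\gs_x\rangle^+\langle\gs_y\rangle^+\,|u_x-u_y|\geq\theta_0^2\,|u_x-u_y|.
\]
Along each vertical line of $\cR$, the function $u$ goes from $-1$ to $1$. Hence
\[
\frac{d}{d\gb}\log\frac{Z^+}{Z^\pm}
=\sum_{(x,y)\in\bbE_\cR}\Big(\langle\gs_x\gs_y\rangle^+-\langle\gs_x\gs_y\rangle^\pm\Big)
\geq2\theta_0^2N^{d-1}.
\]
As $Z^\pm\leq Z^+$ at $\gb_0$, integration gives
$\FKw{p}{\cR}(\partial^-\nlra\partial^+)\leq\exp(-c_1N^{d-1})$, where
$c_1=2\theta_0^2(\gb_1-\gb_0)$ does not depend on $\gd$.

At most $C_d\,\gd N^{d-1}$ bonds touch the lateral faces of $\cR$. If they are all closed
and $\frJ(N,\gd)$ occurs, then $\partial^-\nlra\partial^+$. By FKG and finite energy,
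\[
(1-p)^{C_d\gd N^{d-1}}\,\FKw{p}{\cR}\big(\frJ(N,\gd)\big)\leq\exp(-c_1N^{d-1}),
\]
which is \eqref{eq: wired} once $\gd$ is small enough.
\end{proof}

\subsection{From wired to free boundary conditions}

From now on $q\geq1$ is arbitrary. The main estimate of this section is the following.

\begin{pro}
\label{pro: free}
Let $p\in\cT_q$ and $p<p'<1$. There are $c>0$ and an integer $M\geq1$ such that, for
infinitely many $n$,
\[
\forall\, 1\leq\ell<n,\qquad
\FKf{p'}{\gL_{Mn}}\big(\gL_\ell\nlra\partial\gL_n\big)\leq\exp(-c\,\ell^{d-1}).
\]
\end{pro}

To add up the costs of several cuts, we need a substitute for independence.

\begin{lem}
\label{lem: BK}
For $0<p<p'<1$, there is $\kappa=\kappa(p,p')>0$ such that, on any finite graph and for any
decreasing events $D_1,\dots,D_K$ which depend on disjoint sets of bonds,
\[
\Phi^{p'}(D_1\cap\dots\cap D_K)\leq\prod_{i=1}^K\Phi^{p}(D_i)^\kappa.
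\]
\end{lem}

The lemma is proved after the proposition.

\begin{proof}[Proof of Proposition \ref{pro: free}]
Note that $p>0$, as $0\notin\cT_q$. Let $\gd$ and $c_0$ be the constants in
\eqref{eq: wired}, write $\cR=\cR(N,\gd)$, and choose $C_0$ such that
$q^{|\partial\cR|}\leq\exp(C_0N^{d-1})$ for all $N\geq1$. Fix an integer $K\geq\gd$ with
\[
\kappa\, c_0K\geq C_0+1.
\]
Take a large $N$ satisfying \eqref{eq: wired} and set $n=\lfloor\gd N/(2K)\rfloor\leq N$. Then $\cR$
contains $K$ disjoint horizontal layers, each made of $2n+1$ consecutive levels. There is
also an integer $M$, independent of $N$, such that $\cR\subset\gL_{Mn}(z)$ for all $z\in\cR$.
Fix $\ell<n$ and let $a=\FKf{p'}{\gL_{Mn}}(\gL_\ell\nlra\partial\gL_n)$.

Cover the middle level of the $i$-th layer by at most $(2N/\ell)^{d-1}$ boxes $\gL_\ell(z)$
centered on that level. Let $E_z$ be the event that no open path in $\cR$ joins $\gL_\ell(z)$
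to $\partial\gL_n(z)$, and let $D_i$ be the intersection of these events. By comparison,
$\FKf{p'}{\cR}(E_z)\geq a$. The event $D_i$ is decreasing and depends only on the bonds of the
$i$-th layer. It implies $\frJ(N,\gd)$, because a path from the bottom to the top of $\cR$ meets
one of the boxes $\gL_\ell(z)$ and then reaches $\partial\gL_n(z)$.

Applying successively the FKG inequality, \eqref{eq: crude}, Lemma \ref{lem: BK} and
\eqref{eq: wired}, we find
\begin{equation}
\label{eq: chain}
\begin{split}
a^{K(2N/\ell)^{d-1}}
&\leq\FKf{p'}{\cR}\Big(\bigcap_iD_i\Big)
\leq e^{C_0N^{d-1}}\,\FKw{p'}{\cR}\Big(\bigcap_iD_i\Big)\\
&\leq e^{C_0N^{d-1}}\,\FKw{p}{\cR}\big(\frJ(N,\gd)\big)^{\kappa K}
\leq e^{-N^{d-1}}.
\end{split}
\end{equation}
This is the claim, with $c=1/(2^{d-1}K)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem: BK}]
We may suppose that no $D_i$ is empty. For a non-empty decreasing event $D$, let $H_D(\go)$ be
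the least number of bonds one has to close in $\go$ to obtain a configuration of $D$. Set
$\bar p=(p+p')/2$. We claim that
\begin{equation}
\label{eq: Hamming}
\log\Phi^{p'}(D)\leq-2(p'-p)\,\Phi^{\bar p}(H_D),
\qquad
\log\Phi^{p}(D)\geq\log(1-p/\bar p)\,\Phi^{\bar p}(H_D).
\end{equation}
Since the supports are disjoint, $H_{D_1\cap\dots\cap D_K}=\sum_iH_{D_i}$. So the lemma follows, with
$\kappa=2(p'-p)/|\log(1-p/\bar p)|$, by applying the first bound to $\bigcap_iD_i$ and the second one
to each $D_i$.

Let $|\go|$ be the number of open bonds. Opening one bond raises $H_D$ by $0$ or $1$, so both
$H_D$ and $|\go|-H_D$ are increasing. As $H_D=0$ on $D$, the FKG inequality gives
$\Phi^t(|\go|\mid D)\leq\Phi^t(|\go|-H_D)$. Hence, for $\bar p\leq t\leq p'$,
\[
\frac{d}{dt}\log\Phi^t(D)=\frac{\Phi^t(|\go|\mid D)-\Phi^t(|\go|)}{t(1-t)}
\leq-4\,\Phi^t(H_D)\leq-4\,\Phi^{\bar p}(H_D).
\]
Integration yields the first bound in \eqref{eq: Hamming}.

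For the second one, use the two-color measure with intensities $p<\bar p$. Given $\eta$, select
$H_D(\eta)$ open bonds whose closing produces a configuration of $D$. By (a), they are all
closed in $\go$ with probability $(1-p/\bar p)^{H_D(\eta)}$, and in this case $\go\in D$. Thus (b)
and Jensen's inequality give
\[
\Phi^p(D)\geq\bbP(\go\in D)\geq\Phi^{\bar p}\big((1-p/\bar p)^{H_D}\big)
\geq(1-p/\bar p)^{\Phi^{\bar p}(H_D)}.\qedhere
\]
\end{proof}

\section{Good blocks: first renormalization step}
\label{sec: first}

\begin{defi}
\label{def: good}
At scale $m\geq1$, the block centered at $z$ is {\bf good} if
\begin{enumerate}
\item[(G1)] a red path joins $\gL_m(z)$ to $\partial\gL_{5m}(z)$;
\item[(G2)] all the sites of $\gL_{2m}(z)$ which are joined to $\partial\gL_{4m}(z)$ by a red path are
connected to each other by $\eta$-open paths in $\gL_{4m}(z)$.
\end{enumerate}
We say that the {\bf coarse graining holds} at $(p,p')$ if there is an integer $B\geq5$ with the
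following property. For every $\alpha>0$, there is a scale $m$ such that, for all $z$ and all
finite $V\supset\gL_{Bm}(z)$,
\[
\bbP^{p,p'}_V\big(\text{the block at $z$ is not good}\ \big|\
\text{both colors outside }\bbE_{\gL_{Bm}(z)}\big)\leq\alpha.
\]
\end{defi}

\begin{pro}
\label{pro: good}
If $p\in\cT_q$ and $p<p'<p''<1$, then the coarse graining holds at $(p',p'')$.
\end{pro}

The proof rests on a statement about a deterministic red configuration.

\begin{lem}
\label{lem: tree}
Let $1\leq\ell\leq m$. Fix a configuration $\go$ in $\gL_{4m}$, and let $X$ be the set of sites that it
connects to $\partial\gL_{4m}$. Suppose that $X$ meets every box $\gL_\ell(x)\subset\gL_{4m}$. If $\gamma$ is a
Bernoulli percolation of parameter $\gep$ in $\gL_{4m}$, then $X\cap\gL_{2m}$ lies in a single cluster of
$\go\vee\gamma$, except with probability at most
\[
|\gL_{4m}|\,\big(1-\gep^{2d\ell+1}\big)^{J},\qquad J=\lfloor 2m/(2\ell+1)\rfloor.
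\]
\end{lem}

\begin{proof}
Let $r_j=4m-j(2\ell+1)$, so that $r_J\geq2m$, and consider the shells
$A_j=\gL_{r_j}\setminus\gL_{r_{j+1}}$. Let $\eta_j$ be obtained by adding to $\go$ the bonds of $\gamma$ which
lie in $\bbE_{A_0}\cup\dots\cup\bbE_{A_{j-1}}$. Let $Y_j\geq1$ be the number of clusters of $\eta_j$ which meet
$X\cap\gL_{r_j}$. We will show that, for $j<J$,
\begin{equation}
\label{eq: contraction}
\mathbf E\big(Y_{j+1}-1\mid\eta_j\big)\leq\big(1-\gep^{2d\ell+1}\big)(Y_j-1).
\end{equation}
Since $Y_0\leq|\gL_{4m}|$, the lemma then follows from Markov's inequality applied to $Y_J-1$.

Condition on $\eta_j$, and let $\Sigma=\partial\gL_{r_j-\ell}$ be the middle sphere of $A_j$. For $x\in\Sigma$, the
box $\gL_\ell(x)$ is contained in $A_j$. Pick $y(x)\in X\cap\gL_\ell(x)$, with $y(x)=x$ if $x\in X$. The
{\bf label} of $x$ is the $\eta_j$-cluster of $y(x)$. The number $k$ of distinct labels is at most
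$Y_j$. Moreover, every site of $X\cap\gL_{r_{j+1}}$ belongs to a label, because its path to
$\partial\gL_{4m}$ in $\go$ crosses $\Sigma$ at a site of $X$.

Declare two labels adjacent if they are the labels of nearest neighbors $x,x'\in\Sigma$. As $\Sigma$ is
connected, so is this graph of labels, and we fix a spanning tree of it. To each of its $k-1$
edges, attach a path of at most $2d\ell+1$ bonds in $A_j$, going from $y(x)$ to $y(x')$ through $x$ and
$x'$. Let $W$ be the number of edges of the tree whose path is open in $\gamma$. The bonds of $\gamma$ in
$A_j$ are independent of $\eta_j$, so by linearity
\[
\mathbf E(W\mid\eta_j)\geq\gep^{2d\ell+1}(k-1).
\]
These $W$ edges form a forest, hence the $k$ labels are contained in at most $k-W$ clusters of
$\eta_{j+1}$. Therefore $Y_{j+1}\leq k-W$, which proves \eqref{eq: contraction}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro: good}]
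Take $z=0$. Let $c$, $M$ and a large $n$ be given by Proposition \ref{pro: free}, and set
\[
m=\lfloor n/8\rfloor,\qquad \ell=\lceil(\log m)^{2/3}\rceil,\qquad B=9(M+1).
\]
Then $\gL_{Mn}(x)\subset\gL_{Bm}$ for every $x\in\gL_{4m}$. All probabilities below are conditional on the
bonds outside $\bbE_{\gL_{Bm}}$.

Let $\mathcal A$ be the event that, for each $x\in\gL_{4m}$, a red path joins $\gL_\ell(x)$ to $\partial\gL_n(x)$.
By comparison, the red bonds of $\gL_{Mn}(x)$ dominate $\FKf{p'}{\gL_{Mn}(x)}$. So $\mathcal A$ fails with
probability at most $|\gL_{4m}|\exp(-c\ell^{d-1})$. As $n\geq8m$, the event $\mathcal A$ implies (G1) and the
hypothesis of Lemma \ref{lem: tree}.

Given all the red bonds, (G2) is increasing in the blue bonds of $\gL_{4m}$. As in (c), these dominate a
Bernoulli percolation whose parameter $\gep>0$ depends only on $p',p'',q$. By Lemma \ref{lem: tree},
the block fails to be good with probability at most
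\[
|\gL_{4m}|\Big(\exp(-c\,\ell^{d-1})+\exp\big(-J\gep^{2d\ell+1}\big)\Big).
\]
Since $d\geq3$, we have $\ell^{d-1}\geq(\log m)^{4/3}$. Since $\ell=o(\log m)$, we have
$J\gep^{2d\ell+1}=m^{1-o(1)}$. The bound thus tends to $0$ along the admissible values of $n$.
\end{proof}

\section{Slab percolation: second renormalization step}
\label{sec: second}

\subsection{The coarse lattice}
\label{subsec: coarse}

Suppose that the coarse graining holds at $(p,p')$. The {\bf coarse lattice} is the square lattice
$\{0\}^{d-2}\times(m\bbZ)^2$. A coarse bond is {\bf open} if the blocks at both of its ends are good.
We will need two facts.

First, open coarse paths produce $\eta$-open paths. For each good block $z$, select a red path as in
(G1), starting from a site $x(z)\in\gL_m(z)$. If $z$ and $z'$ are coarse neighbors, both good, then the
two selected paths start in $\gL_{2m}(z')$ and reach $\partial\gL_{4m}(z')$. By (G2), $x(z)$ and $x(z')$ are
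connected in $\eta$. Consequently,
\begin{equation}
\label{eq: chaining}
\text{an open coarse path from $z$ to $z'$ implies }\ \gL_m(z)\lra\gL_m(z')\ \text{ in }\eta.
\end{equation}

Second, closed coarse bonds are rare. Attach to a coarse bond $(z,z')$ the region
$\gL_{Bm}(z)\cup\gL_{Bm}(z')$, and consider only coarse bonds whose region lies in $V$. Given the configuration
outside its region, a coarse bond is closed with probability at most $2\alpha$. Among $k$ coarse bonds, one
can find at least $k/C_B$ with pairwise disjoint regions, where $C_B$ depends only on $B$. We fix $\alpha$ such
that $(2\alpha)^{1/C_B}\leq10^{-3}$, and then the scale $m$. By successive conditioning,
\begin{equation}
\label{eq: Peierls}
\bbP^{p,p'}_V\big(\text{$k$ given coarse bonds are all closed}\big)\leq10^{-3k}.
\end{equation}

\subsection{Connections in a slab}

\begin{pro}
\label{pro: slab}
If the coarse graining holds at $(p,p')$, then $p'\geq\hat p_c$.
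\end{pro}

\begin{proof}
Let $N\geq L\geq Bm$ and $V=\cS_{L,N}$. The coarse sites $z$ with $\gL_{Bm}(z)\subset V$ form a square $Q$.
Given $x\in V$, choose $z\in Q$ such that $x\in\gL_{L+m}(z)$.

Suppose that no open coarse path joins $0$ to $z$ in $Q$. Then they are separated in $Q$ by a minimal cut
made of closed coarse bonds, say $k$ of them. By planar duality, these bonds are crossed by a path or a circuit
of length $k$ in the dual lattice. In particular, their ends lie in a rectangle $Q'\subset Q$ whose sides are at
most $k$, in coarse units. Either $Q'$ contains $0$ or $z$, or else $Q\setminus Q'$ is disconnected, in which case $Q'$
joins opposite sides of $Q$ and the side of $Q$ is at most $k$. In both cases the cut lies within distance $k$ of
$0$ or of $z$. There are at most $2(2k+2)^24^k$ such cuts, and
\[
\sum_{k\geq1}2(2k+2)^2\,4^k\,10^{-3k}\leq\frac12.
\]
By \eqref{eq: Peierls}, \eqref{eq: chaining} and (a), we obtain
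$\FKf{p'}{V}\big(\gL_m\lra\gL_m(z)\big)\geq1/2$.

If, in addition, all the bonds of the rectangles $V\cap\gL_{L+m}$ and $V\cap\gL_{L+m}(z)$ are open, then $0\lra x$.
By FKG and finite energy,
\[
\FKf{p'}{\cS_{L,N}}(0\lra x)\geq\frac12\,(p'/q)^{2d|\gL_{L+m}|},
\]
uniformly in $N$ and $x$. Hence $p'\geq\hat p_c(L)$ for every $L\geq Bm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $p\in\cT_q$ with $p<1$. By Propositions \ref{pro: good} and \ref{pro: slab}, every $p''\in\,]p,1[$ satisfies
$p''\geq\hat p_c$. Thus $\cT_q\subset[\hat p_c,1]$. For $q=2$, Proposition \ref{pro: LP} then gives $\hat p_c\leq p_c$, and the
first item is proved. The remaining inclusion of the second item is Proposition \ref{pro: converse} below.
\end{proof}

\section{Surface tension above the slab threshold}
\label{sec: converse}

This last inclusion is the classical direction. We follow the peeling argument of \cite{P}.

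\begin{pro}
\label{pro: converse}
For any $q\geq1$, one has $]\hat p_c,1]\subset\Theta_q$.
\end{pro}

\begin{proof}
The case $p=1$ is trivial, so let $\hat p_c<p<1$. By definition and FKG, there are $L_0$ and $a>0$ such that, for all
large $r$, any two sites of $\cS_{L_0,r}$ are connected with $\FKf{p}{\cS_{L_0,r}}$-probability at least $a$.

\medskip
\noindent{\bf Step 1.}
We show that the coarse graining holds at $(p,p)$ with $B=5$. There are no open blue bonds in this case, so
$\go=\eta$. Take $z=0$ and $m$ large, condition on the bonds outside $\bbE_{\gL_{5m}}$, and set
\[
w=2L_0+1,\qquad J=\lfloor2m/w\rfloor,\qquad r_j=4m-jw.
\]
The box $\gL_{5m}$ contains $J$ disjoint translates of $\cS_{L_0,5m}$ centered in $\gL_m$. By comparison, (G1) fails with
probability at most $(1-a)^J$.

For $j<J$, the shell $A_j=\gL_{r_j}\setminus\gL_{r_{j+1}}$ is the union of $2d$ walls of thickness $w$. Two sites of a wall which
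differ in a single coordinate lie in a common isometric copy of $\cS_{L_0,r_j}$ inside that wall. Any two sites of $A_j$ are
linked by at most $3d$ such moves, through at most three walls. By FKG and comparison, they are connected in $A_j$ with
probability at least $a^{3d}$, whatever the bonds outside $\bbE_{A_j}$.

Fix $x,y\in\partial\gL_{4m}$. Let $F_j$ be the event that the open bonds of $\bbE_{\gL_{4m}}\setminus\bbE_{\gL_{r_j}}$ connect both $x$ and
$y$ to $\gL_{r_j}$, but do not connect $x$ to $y$. Then $F_{j+1}\subset F_j$. Given these bonds, and on $F_j$, select two sites of
$\partial\gL_{r_j}$ connected to $x$ and $y$ respectively. With conditional probability at least $a^{3d}$ they are connected in $A_j$,
which rules out $F_{j+1}$. If (G2) fails, then $F_J$ occurs for some pair $x,y$. This has probability at most
$|\gL_{4m}|^2(1-a^{3d})^J$. Both bounds tend to $0$ as $m\to\infty$.

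\medskip
\noindent{\bf Step 2.}
Fix $m$ as in Subsection \ref{subsec: coarse}. Take any $\gd>0$ and $L\geq7m$, and let $N$ be large. Consider the slab
\[
V=\cR^L(N,\gd)\cap\big(\{-5m,\dots,5m\}^{d-2}\times\bbZ^2\big)
\]
and the coarse rectangle
\[
Q=\big\{(0,\dots,0,mi,mj):\ |i|\leq N/m-5,\ |j|\leq j_0\big\},\qquad j_0=\lceil\gd N/m\rceil+1.
\]
Note that $\gL_{5m}(z)\subset V$ for all $z\in Q$. By \eqref{eq: chaining}, an open coarse path from the bottom row of $Q$ to its top
row produces an open path in $V\cap\cR(N,\gd)$ between the bottom and top faces of $\cR(N,\gd)$. If there is no such coarse path, then
a self-avoiding dual path crosses $Q$ from left to right through closed coarse bonds, and its length is at least $N/m$. By
\eqref{eq: Peierls}, the $\FKf{p}{V}$-probability that $V\cap\cR(N,\gd)$ is not crossed vertically is at most
\[
2j_0\sum_{k\geq N/m}4^k\,10^{-3k}\leq e^{-N/m}.
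\]
Finally, $\cR^L(N,\gd)$ contains $\lfloor(2N+1)/(10m+1)\rfloor^{d-2}$ disjoint translates of $V$, and none of them is crossed on the event
$\frJ(N,\gd)$. Successive conditioning and comparison give
\[
\FKf{p}{\cR^L(N,\gd)}\big(\frJ(N,\gd)\big)\leq\exp(-cN^{d-1})
\]
for some $c>0$ and all large $N$. Thus $p\in\Theta_q$.
\end{proof}

\end{document}
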